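# Relative invariants of real symplectic 4-manifolds with any number of tangency conditions

Claude

*Autonomous unpublished manuscript*

**Abstract:** Let $B_1,\dots,B_s$ be disjoint compact surfaces in a component of the real part of a real symplectic $4$-manifold. We count the real rational $J$-holomorphic curves which pass through given points and are tangent to all the boundaries $\partial B_j$, together with $4^s-1$ correction terms. We prove that the result is $2^s\chi(B_1)\cdots\chi(B_s)$ times a Welschinger invariant. There is no restriction on the manifold, the homology class, the number of real points or the number of tangencies. For $s=1$, this computes Welschinger's relative invariant and removes the hypotheses of his theorem. Plane cubics show that disjointness cannot be dropped.

*Keywords:* real symplectic manifold, Welschinger invariant, tangency condition. *AMS Classification:* 53D45, 14N10, 14P99.

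## 1. Statement of the results

Let $(X,\omega,c_X)$ be a closed symplectic $4$-manifold with an antisymplectic involution, and let $R$ be a connected component of its real part $\mathbb RX$. Let $B_1,\dots,B_s\subset R$ be pairwise disjoint compact surfaces, $s\ge1$. Their boundaries $L_j$ are smooth and may be empty. We set $L=\bigcup L_j$.

### 1.1. Definitions

Almost complex structures $J$ are smooth, are tamed by $\omega$ and make $c_X$ antiholomorphic. *Generic* means in a residual set. Let $d\in H_2(X;\mathbb Z)$ satisfy $(c_X)_*d=-d$ and $c_1d\ge s+1$, where $c_1=c_1(X)$. Let $\underline x\subset X\setminus L$ be a $c_X$-invariant configuration of $c_1d-1-s$ points. Its real points, $r\ge0$ in number, are taken in $R$. At each real point $x_i$, choose a line $T_i\subset T_{x_i}R$.

We consider real stable maps $C=(u:\Sigma\to X)$ of genus zero and class $d$, simple on each irreducible component, with marked points $\underline z$ sent to $\underline x$. We distinguish four types of real points $y_j\in u^{-1}(B_j)$.

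| Type | Requirement | Weight $\langle C,B_j\rangle$ |
|---|---|---|
| (t) | $u(y_j)\in L_j$ and $du(T_{y_j}\mathbb R\Sigma)\subset TL_j$ | $+1$ if the branch is locally outside $B_j$, $-1$ if inside |
| (d) | $y_j=z_i$ for some $i$, and $du(T_{y_j}\mathbb R\Sigma)\subset T_i$ | $2$ |
| (c) | $du(y_j)=0$ | $2$ |
| (n) | $y_j$ is a node of $\Sigma$ with immersed transverse branches | $-2$ if the branches are real, $+2$ if conjugate |

Denote by $\mathcal C^d(J,\underline x)$ the set of such curves, equipped with points $y_1,\dots,y_s$ of these types, such that every node of $\Sigma$ is one of the $y_j$. Two components are allowed to have the same image; for generic $J$ this happens only when they have $c_1=1$. Conjugate branches occur only when $s=1$ and $r=0$.

The *mass* $m(C)$ is the number of pairs of distinct conjugate points of $\Sigma$ with real image. For an irreducible nodal curve, it is the number of isolated real double points.

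### 1.2. Statement of the results

We set
$$\Gamma^d(B_1,\dots,B_s;J,\underline x)=\sum_{C\in\mathcal C^d(J,\underline x)}(-1)^{m(C)}\prod_{j=1}^s\langle C,B_j\rangle .$$
Without any surface, this sum counts curves through $c_1d-1$ points. Welschinger [W1] proved that for generic $J$ it then depends only on $d$ and on the number $r$ of points in $R$. It is denoted by $\chi^d_r$.

**Theorem 1.1.** *For generic $J$, the set $\mathcal C^d(J,\underline x)$ is finite, its contacts of type (t) are quadratic, and*
$$\Gamma^d(B_1,\dots,B_s;J,\underline x)=2^s\,\chi(B_1)\cdots\chi(B_s)\,\chi^d_{r+s}.$$
*In particular, for given $r$, this integer is independent of $J$, $\underline x$ and the lines $T_i$, and is invariant under deformation of $(X,\omega,c_X,B_1,\dots,B_s)$.*

The relative invariant $\Gamma^{d,B}_r$ of [W3] is by definition $\Gamma^d(B)-\frac12\Gamma^d(R)$. The invariant $\Gamma^d_r$ of [W2] is $\frac12\Gamma^d(R)$. Both were constructed under the hypotheses $c_1d\ne4$ and $r\ne0$.

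**Corollary 1.2.** *For every compact surface $B\subset R$, and without these two hypotheses,*
$$\Gamma^{d,B}_r=\big(2\chi(B)-\chi(R)\big)\chi^d_{r+1},\qquad \Gamma^d_r=\chi(R)\,\chi^d_{r+1}.\qquad\square$$

In [W3], these values are obtained for a disk in the plane or in the hyperboloid, and several tangencies are treated for plane conics only. The final remarks of that paper suggest that $s$ tangencies should require $4^s$ terms; see also the survey [W4]. Theorem 1.1 provides such an invariant.

The closest later work is by Lanzat and Polyak [LP], who count rational plane curves tangent to one immersed curve in $\mathbb R^2$. Their formula essentially gives the case $s=1$ for algebraic curves, real points and $B\subset\mathbb R^2$. We borrow their idea of regarding a one-parameter family of curves as a multivalued line field. The invariants of [Sh] and [IKS] involve other tangency conditions, at fixed points or along a $(-2)$-curve.

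### 1.3. Overlapping surfaces, the case of cubics

The definition of $\Gamma^d$ makes sense for overlapping surfaces if the points $y_j$ are required to be distinct. One can then also form the sum with the product of the symmetric weights of [W3]:
$$\Gamma_{sym}(B_1,B_2)=\Gamma(B_1,B_2)-\tfrac12\Gamma(B_1,R)-\tfrac12\Gamma(R,B_2)+\tfrac14\Gamma(R,R).$$
Neither extension is an invariant.

**Proposition 1.3.** *Let $X=\mathbb CP^2$, $d=3$, $s=2$. For a suitable configuration of six real points, and generic $J$ close to the standard structure:*

*1) $\Gamma(B_1,B_2)$ takes both values $0$ and $8$ on pairs of nested disks.*

*2) $\Gamma_{sym}(B_1,B_2)$ is not constant on pairs of disjoint disks.*

Theorem 1.1 is proved by induction on $s$, using the Poincaré–Hopf formula. The difficulty comes from multiple covers, whose ramification points absorb tangency and cusp conditions, so that a dimension count does not exclude them. The moduli spaces are introduced in §2 and their degenerations are studied in §3. In §4, we show that multiple covers contribute nothing and prove the theorem. Proposition 1.3 is proved in §5.

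## 2. Moduli spaces of real rational curves

### 2.1. Choice of $J$

Fix a metric on $R$ and a countable dense set $Y\subset R\setminus(L\cup\underline x)$. We take $Y$ dense also in every curve parallel to some $L_j$ at a small rational distance, and choose a line at each of its points. Points of $Y$ will be added to $\underline x$ during the induction.

Consider $c_X$-invariant collections of simple spheres $V_a$ with distinct images. On their universal moduli space, evaluation of holomorphic jets at finitely many distinct points is a submersion; see [Ze] and, for real curves, [W1, §2]. Indeed, an element of the cokernel vanishes near a non-real injective point of each sphere. By unique continuation it is supported at the marked points, and it is then trivial on holomorphic jets.

By the Sard–Smale theorem, for generic $J$ these collections form a manifold of dimension $\sum(c_1V_a-1)$, on which the following requirements are cut out transversally.

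- Passing through a real point of $\underline x\cup Y$ is one condition. Passing through a pair of conjugate points is two.
- A real point of type (t), (d) or (c) is one condition. A pair of non-real critical points is two.
- Each of the following costs at least one more: a higher contact with $L$; a non-ordinary cusp; a cusp or double point on $L$ or at a prescribed point; a prescribed tangent at such a cusp; a tangency of two distinct branches.

In particular $c_1V\ge1$ for every simple sphere $V$. Moreover, its branches have contact of finite order with $L$, since a branch with infinite contact would be immersed and real, and would satisfy infinitely many conditions.

**From now on**, we fix such a $J$, generic also in the sense of [W1] for all configurations in $\underline x\cup Y$.

Let $d'$ be a class, $\underline x'\subset\underline x\cup Y$ a real configuration and $A\subset\{1,\dots,s\}$. Denote by $\mathcal M=\mathcal M(d',\underline x',A)$ the space of simple irreducible real curves of class $d'$ through $\underline x'$, with non-empty real part in $R$ and with points $y_j$, $j\in A$, of type (t), (d) or (c). It is a finite union of manifolds, with boundary where a cusp lies on $L$, and
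$$\dim\mathcal M=c_1d'-1-\#\underline x'-\#A.$$

A curve of $\mathcal M$ is *ordinary* if its contacts of type (t) are quadratic and its only critical points are the $y_j$ of type (c), these being ordinary cusps outside $L\cup\underline x'$. On ordinary curves, the weight
$$\sigma(C)=(-1)^{m(C)}\prod_{j\in A}\langle C,B_j\rangle$$
is locally constant. Here the parity of $m(C)$ is read as the intersection number modulo $2$ of an open half of $\Sigma$ with $\mathbb RX$. If $\dim\mathcal M=0$, all curves are ordinary.

### 2.2. Normal velocity

Assume $\dim\mathcal M=1$. We call the non-ordinary curves *walls*. They form a closed discrete set, since each is cut out by one transverse condition and no curve satisfies two. We regard $\mathcal M$ as a locally finite graph, by identifying the different markings of a wall.

**Lemma 2.1.** *1) At an ordinary curve, the normal velocity of the family vanishes only at marked points. Its zero at $z_i$ is simple unless $z_i$ is one of the $y_j$.*

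*2) Near an unmarked real cusp of a wall, the family reads*
$$u_\lambda(t)=(t^2+2\lambda,\ t^3+3\lambda t)$$
*up to terms of higher weight, where $t$ and $\lambda$ have weights $1$ and $2$. Its mass is $m(u_0)$ for $\lambda<0$ and $m(u_0)+1$ for $\lambda>0$.*

**Proof:** A curve with $k$ ordinary cusps has a normal bundle of degree $c_1d'-2-k$. The normal velocity solves a linear Cauchy–Riemann equation, so it either vanishes identically or has positive zeros [IS]. It vanishes at $\underline z$ and at the points of type (t), and twice at those of type (d). If it vanishes identically, the velocity is $du(\xi)$ for a vector field $\xi$ with at most simple poles at the cusps. There is no pole at a marked cusp, since that cusp persists.

In case 1, the normal velocity is therefore non-zero, and the listed zeros exhaust the degree.

In case 2, they exceed the degree. Hence $\xi$ has a pole at the unmarked cusp, which gives the expansion. The cusp deforms to a single double point, necessarily real. The expansion shows that its branches are real exactly when $\lambda<0$; compare [W1, Proposition 2.16]. $\square$

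## 3. Gromov compactification

### 3.1. Conditions carried by a degenerating sequence

Let $u_\nu$ be simple $J$-holomorphic spheres of class $d'$ with pairwise distinct images, converging to a stable map $u$. Let $V$ be the image of $u$ and $\widetilde V$ its normalization. Let $\overline\Sigma$ be the domain of $u$ with its constant components contracted. A *node* is a point of $\overline\Sigma$ with at least two branches. A *ramification point* is any other point at which the lift of $u$ to $\widetilde V$ is ramified.

A *condition* is a convergent sequence of points $z_\nu$ of one of the following kinds:

- (p) $u_\nu(z_\nu)$ is a fixed point;
- (g) $u_\nu$ meets a fixed embedded $J$-holomorphic disk non-transversally at $z_\nu$;
- (c) $du_\nu(z_\nu)=0$;
- (t) $u_\nu$ is real and $z_\nu$ is of type (t).

Thus a point of type (d) carries two conditions, (p) and (g). We allow two conditions to converge to the same point of $X$ only if one is (p) and the other is (g) or (c). Let $\kappa(q)$ be the number of conditions converging to $q\in\overline\Sigma$.

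Finally, let $\hbar$ be the least area of a $J$-holomorphic sphere. Let $\operatorname{mod}(u_\nu)$ be the supremum of the moduli of the annuli which separate two parts of the domain of area at least $\hbar/2$.

**Proposition 3.1.** *After passing to a subsequence, there is a finitely supported function $\epsilon$ on $\overline\Sigma$, with $\sum\epsilon(q)=c_1d'-2$, having the following properties.*

*1) $\epsilon(q)\ge\kappa(q)$ for every $q$.*

*2) If all the branches at $q$ cover one immersed branch of $V$, with local degrees $e_i$, then*
$$\epsilon(q)=Z+\sum(e_i+1)-2,$$
*where $Z$ is the intersection number of $u_\nu$ with this branch near $q$. If $u$ has exactly two branches at $q$, immersed and transverse, then $\epsilon(q)$ is the intersection number of $u_\nu$ with their union near $q$.*

*3) Assume that $\epsilon(q)=\kappa(q)$ at every node. Let $a_\nu$ be points of the curves $u_\nu$ converging to a smooth point of $V$ which is not the image of a node. Then $\operatorname{mod}(u_\nu)=O(|\log\operatorname{dist}(a_\nu,V)|)$.*

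The proof applies the Riemann–Hurwitz formula at every scale near the singular points of $V$. A decomposition into scales of this kind is used by Yamanoi [Y] in value distribution theory.

### 3.2. Proof of Proposition 3.1

We pass to subsequences freely.

**Step 1: local equations.** By positivity of intersections, $u_\nu$ meets $V$ in a bounded number of points, which we assume convergent. Let $\Pi\subset V$ be a finite set containing their limits, the limits of the conditions, the singular points of $V$, the images of nodes and ramification points, and three points of each component.

There are $J$-holomorphic disks with any prescribed holomorphic jet [IR]. Enlarge $V$ to a curve $W$ by adding the following small disks, centered at points of $\Pi$.

- At the limit of a condition (g), add its disk, unless it lies in $V$.
- At the limit of a condition (t), add a disk whose contact with $L$ has finite order $k_L\ge2$, larger than that of any branch of $V$.
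- At every $p\in\Pi$, add a *vertical* disk transverse to all the other branches.

Choose coordinates $(w,v)$ at $p$ in which the vertical disk is $\{w=0\}$ and $J=i$ along it. The other branches are unions of *sheets* $v=g_b(w)$. These are single-valued functions of some root $w^{1/N}$, with $|\nabla^ig_b|=O(|w|^{1-i})$.

Set $v_b=\ell_b(w)(v-g_b(w))$, where $\ell_b$ is a real-linear automorphism of $\mathbb C$ chosen so that $dv_b$ is complex linear along the sheet. Since $J=i+O(|w|)$, we may take $|\nabla^i(\ell_b-1)|=O(|w|^{1-i})$.

The theorem of Micallef and White ([MW], [MS, Appendix E]) states that finitely many $J$-holomorphic branches become holomorphic in a $C^1$ chart with complex linear differential at $p$. Puiseux expansions in that chart give, for $b\neq b'$,
$$v_b-v_{b'}=c\,w^k(1+o(1))+o(|v_b|+|v_{b'}|)\tag{1}$$
near $p$, where $c\ne0$ and $k\in\mathbb Q$ depend on $b,b'$.

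Away from $\Pi$, take local equations of $V$ whose differentials are complex linear along $V$. Let $f$ denote any of these equations, or $w$, or some $v_b$. Then $\alpha=\bar\partial_J\log f$ satisfies, for every tangent vector $\xi$,
$$|\alpha|\le C,\qquad |\nabla_\xi\alpha|\le C\big(|\xi|+|d\log w(\xi)|+|d\log f(\xi)|\big),\tag{2}$$
the term in $w$ being absent away from $\Pi$. Indeed, $\bar\partial_Jf$ vanishes along $\{f=0\}$, so $\alpha=a+a'\bar f/f$ with $a,a'$ bounded and having bounded derivatives with respect to $\log w$ and $v$.

**Step 2: convergence at all scales.** Mark the points of $u_\nu^{-1}(W)$ and take the limit as marked stable maps. Its domain is a tree of spheres. A component $\gamma$ is *outer* if the limit map is non-constant on it, and *inner* otherwise. Let $\gamma^\circ$ be the complement of its special points. All special points and inner components lie over $\Pi$.

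The punctured domain of $u_\nu$ consists of a compact piece of each $\gamma^\circ$, a long cylinder, or *neck*, for each edge of the tree, and a half-cylinder for each mark. In the corresponding metric, $du_\nu$ is bounded with all its derivatives. It tends to zero on inner pieces and decays exponentially into the cylinders [MS, §4.7]. We write $f$ for $f\circ u_\nu$, and pass to the cover defined by $w^{1/N}$ when sheets have to be distinguished.

We claim that the $L^2$ norms of the forms $d\log f$ on unit disks are uniformly bounded. Their supremum $M_\nu$ is finite by the similarity principle. Suppose $M_\nu\to\infty$, and center the domains at disks where it is almost attained. They converge to some $\gamma^\circ$ or to a cylinder. By (2) and elliptic estimates, the forms $d\log f/M_\nu$ converge in $L^2_{loc}$ to bounded holomorphic forms $\theta_f$, not all zero.

The winding numbers of $w$ and $\prod_bv_b$ around the cylinders are bounded. Indeed, capping off one side of a cylinder expresses each of them as the difference between a homological intersection number and a bounded count of positive intersections.

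On an outer component, the limits given by local equations of $V$ therefore patch to a form without residues, which must vanish. On an inner component or a cylinder, $\theta_w$ and $\sum_b\theta_{v_b}$ vanish for the same reason. If $\theta_{v_b}\neq\theta_{v_{b'}}$, then one of $v_b,v_{b'}$ is negligible compared with the other on some disk. By (1), the form of the larger one is a multiple of $\theta_w=0$. Thus the non-zero forms $\theta_{v_b}$ are all equal. Their sum is zero, so there are none, a contradiction.

By (2) and elliptic regularity, $\log f$ is now bounded in $W^{2,p}_{loc}$ modulo constants, for every finite $p$. On an inner component, each $f$ divided by its value at a base point therefore converges in $C^1$ to a meromorphic function, with zeros and poles only at special points. In the middle of a cylinder it converges to a monomial.

Integrating (2) over circles, and using the exponential decay, shows that $\log|f|$ is affine along each cylinder up to a bounded error. Its slope is given by the winding number. The same holds for the logarithm of the single-valued function
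$$\Delta=|w|\min_b|v_b|.$$
Otherwise two functions $\log|v_b|$ with different slopes would cross far from the ends of the cylinder. By (1), the difference of two monomials of different degrees would then be a monomial or zero.

Hence $\Delta$ has a well-defined vanishing order $\rho(z)\in\mathbb Q$ at each special point $z$ of each component. The orders at the two ends of a neck are opposite.

**Step 3: definition of $\epsilon$.** For $q$ over $\Pi$, set
$$\epsilon(q)=\sum_z(\rho(z)+1)-2,$$
where $z$ runs over the special points of outer components lying at $q$. Set $\epsilon=0$ elsewhere.

At such a point, $\rho(z)$ is the order of $w$ plus the winding number of $v_b$, where $b$ is the sheet being covered. Property 2 follows from the argument principle.

Let an outer component cover $V_a$ with degree $m$. Let $\mu_1,\dots,\mu_n$ be the multiplicities of the branches of $V_a$ over $\Pi$. The orders of $w$ add up to $m\sum\mu_i$. The winding numbers add up to $m$ times the degree $c_1V_a-2-\sum(\mu_i-1)$ of the normal bundle. There are $m(n-2)+2$ special points, so
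$$\sum_z(\rho(z)-1)=m\,c_1V_a-2$$
on this component. Since $\overline\Sigma$ is a tree, summing gives $\sum\epsilon(q)=c_1d'-2$.

**Step 4: inner components.** For $\gamma$ inner, set $\epsilon_\gamma=-\chi(\gamma^\circ)-\sum_{z\in\gamma}\rho(z)$. Orders cancel along necks, so
$$\epsilon(q)=\sum_{\text{marks at }q}(\rho(z)-1)+\sum_{\gamma\text{ inner at }q}\epsilon_\gamma.\tag{3}$$
We show that all these terms are non-negative.

At a mark not mapped to $p=u(q)$, the order $\rho$ is the intersection multiplicity with $W$. At a mark mapped to $p$,
$$\rho=\operatorname{ord}w+\max_b\operatorname{ord}v_b\ge2,$$
and $\rho\ge3$ if $u_\nu$ is critical there or tangent to a smooth sheet.

Let $\gamma$ be inner, and let $b$ be a sheet minimizing $|v_b|$ at its base point. Call $\gamma$ *active* if, for some rational $k$, the function $v_b/w^k$ converges without rescaling to a non-constant function $\phi$. This function lives on a connected cover $\tilde\gamma$ of some degree $n$, unramified over $\gamma^\circ$.

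Assume $\gamma$ is active. By (1), each $v_{b'}/w^k$ converges to $\infty$ or to $\phi-c$, with $c$ in a finite set $E\ni0$. The function $\phi$ omits $E\cup\{\infty\}$ on $\tilde\gamma^\circ$. The rescaled limit of $\Delta$ is proportional to $|w_\gamma|^{1+k}\min_{c\in E}|\phi-c|$, where $w_\gamma$ is the rescaled limit of $w$. Thus
$$n\sum\rho(z)=(\#E-1)\deg\phi.$$
Call a puncture of $\tilde\gamma^\circ$ *loose* if its image under $\phi$ is not in $E\cup\{\infty\}$. Writing $e$ for the local degree of $\phi$, the Riemann–Hurwitz formula gives
$$n\,\epsilon_\gamma=\sum_{\tilde\gamma^\circ}(e-1)+\sum_{\text{loose punctures}}e\ \ge\ 0.\tag{4}$$

If $\gamma$ is not active, (1) shows that all sheets of minimal size have proportional rescaled limits. Then $\sum\rho(z)=0$, and $\epsilon_\gamma=-\chi(\gamma^\circ)\ge1$ by stability.

**Step 5: proof of 1).** The values of $\rho$ at marks account for all the conditions carried by marks, including two superposed ones. This covers (p) and (g). It remains to find one further unit in (3) for a condition (c) or (t) which is not at a mark.

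At a condition (c), all the forms $d\log f$ vanish. If it converges to a point of an inner $\gamma^\circ$, then $\epsilon_\gamma\ge1$, by (4) when $\gamma$ is active. Otherwise it lies in a cylinder on which all winding numbers vanish. This is not the half-cylinder of a mark. Nor is it adjacent to an outer component, where $w$ has positive order. So it joins two inner components. Each of them is either not active or has $n$ loose punctures over this neck, and together they contribute at least $2$.

At a condition (t), let $b$ be the disk added in Step 1, and put $\psi=v_b/w^{k_L}$. This function is single-valued, and its restriction to $L$ is smooth and non-zero near $p$. Hence $\psi(z_\nu)$ has a finite non-zero limit and $d\log\psi(z_\nu)\to0$. Wherever $|\psi|$ is bounded, $b$ is the only sheet of minimal size.

If $z_\nu$ converges to a point of a component on which the limit of $\psi$ is non-constant, then (4) gives $\epsilon_\gamma\ge1$. Otherwise $z_\nu$ lies in a cylinder, or on a non-active component, where $\psi$ has zero winding and is bounded away from $0$ and $\infty$. A cylinder with this property cannot reach an outer component, since $\psi$ has a pole there by the choice of $k_L$. If it ends at a mark, then $\rho\ge1+k_L\ge3$. If it ends at an inner component, that component is not active or has loose punctures of total degree at least $n$, so $\epsilon_\gamma\ge1$. In all these remaining cases the contribution is at least $2$. This proves 1).

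**Step 6: proof of 3).** If $\epsilon(q)=\kappa(q)$, every positive term of (3) and (4) has been used in Step 5. Thus at $q$ there is no loose puncture and no cylinder with all windings zero. All inner components are active, except possibly one three-punctured sphere carrying a condition (c).

Let $H_\gamma\to+\infty$ be the value, up to a bounded error, of $-\log\Delta$ on the compact piece of $\gamma$. For $\gamma$ outer, we use $-\log\operatorname{dist}(u_\nu,V)$. Consider a neck of length $\ell$ from $\gamma$ to $\gamma'$, on a path joining two outer components. We claim that $\ell=O(H_\gamma)$.

Suppose $\gamma'$ is outer or active. Then some function $\psi$, namely $w$ or a suitable $v_{b'}/w^k$, has $\log|\psi|$ bounded on $\gamma'$ and has non-zero winding on the neck. Since $|\log|\psi||=O(|\log\Delta|)$, the claim follows.

Suppose $\gamma'$ is the three-punctured sphere. The limits of $d\log w$ and of $d\log v_b$, for $b$ of minimal size, are logarithmic forms with a common zero. By (1), the limits of all the $d\log f$ are therefore multiples of a single form. Its residues $a_1,a_2,a_3$ are real and non-zero. Let $a_1$ belong to our neck and $a_2$ to the next neck of the path.

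It is impossible that $a_1a_2>0$ while the third point is a mark. In that case $|a_3|=|a_1|+|a_2|$, so $w$ would vanish at least twice at the mark, or $v_b$ would if $w$ has zero windings. This would give an unused unit in (3).

Hence some neck has a residue of sign opposite to $a_1$, and it leads to an outer or active component. For the function $\psi$ attached to that component, $\log|\psi|$ is monotone with non-zero slope along the two necks, up to a bounded error. The claim follows again.

Since $|H_\gamma-H_{\gamma'}|=O(\ell)$, induction along paths shows that all the necks between outer components have length $O(H_\gamma)$, for any outer $\gamma$. Their total length controls $\operatorname{mod}(u_\nu)$. Finally, the similarity principle and the maximum principle give $\operatorname{dist}(a_\nu,V)=O(e^{-H_\gamma})$ for some outer $\gamma$. This proves 3). $\square$

By Gromov compactness and property 1, we obtain the following.

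**Corollary 3.2.** *An infinite sequence of distinct simple spheres of class $d'$ carries at most $c_1d'-2$ conditions. In particular, the spaces $\mathcal M$ of dimension zero are finite.* $\square$

### 3.3. Limit curves

A *limit* of $\mathcal M=\mathcal M(d',\underline x',A)$ is a reducible or multiple stable map in its closure, marked points being forgotten.

An index $j$ is *idle* for a limit $u$ with image $V$ if $B_j$ contains none of the following:

- the image of a node;
- a critical value of $\widetilde V\to X$;
- a point where a real branch of $V$ is tangent to $L_j$, or to $T_i$ at $x_i$.

A limit is *tight* in two cases. The first is $\dim\mathcal M=1$; we then set $A^+=A$. The second is when $\dim\mathcal M=2$ and $u$ has a ramification point over $B_j$ for some idle $j\notin A$; we then set $A^+=A\cup\{j\}$.

**Proposition 3.3.** *Let $u$ be a tight limit.*

*1) No node has all its branches over one immersed branch of $V$. Ramification points over immersed branches lie over $\bigcup_{i\in A^+}B_i$. In the second case, the one over $B_j$ is unique and simple.*

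*2) Curves of $\mathcal M$ close to $u$ satisfy no given additional condition located outside $\bigcup_{i\in A^+}B_i$.*

*3) All limits close to $u$ have the same image and the same idle indices.*

**Proof:** In the first case, $\sum\kappa(q)=c_1d'-2$. In the second, $\sum\kappa(q)=c_1d'-3$, and $\epsilon\ge\kappa+1$ at the ramification point by Proposition 3.1(2). So all these inequalities are equalities, and $\epsilon=\kappa$ at every other point. This gives 2) and, with Proposition 3.1(2), also 1).

Suppose limits $u'_\nu\to u$ have images $V_\nu\ne V$. We may assume these images pairwise distinct.

Assume first that the $u'_\nu$ are reducible. Choose $a_\nu\in V_\nu\setminus V$ converging to a smooth point of $V$ which is not the image of a node. Choose $u_\nu\in\mathcal M$ so close to $u'_\nu$ that it passes within $\frac12\operatorname{dist}(a_\nu,V)$ of $a_\nu$, and that
$$\operatorname{mod}(u_\nu)\ge\nu\,|\log\operatorname{dist}(a_\nu,V)|.$$
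This contradicts Proposition 3.1(3).

Assume now that $u'_\nu$ is an irreducible $m$-fold cover, $m\ge2$, and set $k=c_1V_\nu$. At most $2m-2$ of the $y_i$ tend to its ramification points. Thus $V_\nu$ carries at least $mk-1-\dim\mathcal M-(2m-2)$ conditions. Corollary 3.2 gives
$$k\ge2,\qquad (m-1)(k-2)\le\dim\mathcal M-1.$$

If $k=2$, the same corollary shows that $V_\nu$ is immersed for large $\nu$, with trivial normal bundle. A neighbourhood of the zero section of this bundle is foliated by $J$-holomorphic spheres [HLS]. By positivity of intersections, every sphere close to $u'_\nu$ covers a leaf $m$ times. So $u'_\nu$ is not a limit of simple curves.

There remains the case $\dim\mathcal M=2$, $k=3$, $m=2$, with both ramification points over $\bigcup_{i\in A}B_i$. Take a small ball around the image of the ramification point of $u$ over $B_j$. Its preimage under $u'_\nu$ consists of disks, exactly one of which is close to a double cover. The deck involution preserves this disk, so it has a fixed point there, a contradiction.

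Nearby limits thus have image $V$. Their nodes are close to those of $u$. Conversely, by 1), a node of $u$ either lies over a critical value or joins distinct branches of $V$. In the latter case it persists with the same image. Hence the idle indices are unchanged. $\square$

In particular, the limits of a one-dimensional $\mathcal M$ have only finitely many images.

**Proposition 3.4.** *Let $\dim\mathcal M=1$ and $s\notin A$. Let $u$ be a limit for which no index of $A\cup\{s\}$ is idle. Then $u$ has two components, both simple. Its node is of type (n) over $B_s$, and the conditions defining $\mathcal M$ hold at smooth points.*

**Proof:** Let $u_1,\dots,u_K$ be the non-constant components of $u$, and $V_a$ the components of its image. Each index of $A\cup\{s\}$ accounts for a node or for a condition on $V$. By §2.1,
$$c_1d'-1=\#\underline x'+\#A+1\le\sum_a(c_1V_a-1)+\#\{\text{nodes}\}\le\sum_{i=1}^K(c_1[u_i]-1)+K-1=c_1d'-1.$$
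Equality holds throughout. Hence the components are simple and $V$ satisfies no further condition. The nodes have two branches and lie over distinct surfaces $B_i$, $i\in A\cup\{s\}$, which account for no condition on $V$.

The branches at a node are therefore immersed, and they are distinct by Proposition 3.3(1). By genericity, they are transverse and meet outside $L\cup\underline x'$.

If a node lay over $B_i$ with $i\in A$, the point $y_i$ would converge to it, and so would be of type (c). But an annulus converging to two transverse disks is embedded, by the local adjunction formula [IS]. So the only node lies over $B_s$. $\square$

## 4. Proof of Theorem 1.1

We argue by induction on $s$, simultaneously for all classes, all subfamilies of the $B_j$ and all configurations in $\underline x\cup Y$. The starting point $s=0$ is the theorem of [W1]. We omit $J$ from the notation.

### 4.1. The moving component

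A component of class $d'$ of a curve of $\mathcal C^d(J,\underline x)$ carries at most $c_1d'-1$ conditions. Summing over the components shows that it carries exactly that many. Finiteness of $\mathcal C^d(J,\underline x)$ follows from Corollary 3.2, since only finitely many classes of bounded area contain spheres.

Now drop the condition at $B_s$, smoothing $y_s$ if it is a node. Exactly one component moves. It belongs to one of finitely many one-dimensional spaces $\mathcal M=\mathcal M(d',\underline x',A)$ with $s\notin A$. The other components range over a finite set of rigid curves.

For $C\in\mathcal M$, let $h(C)$ be the weighted number of ways of completing $C$ by these rigid curves. It is a linear combination of products of numbers of real intersections of $C$ with rigid curves $G$, over surfaces $B_i$ with $i\notin A\cup\{s\}$. It can jump only if such an intersection is non-transverse or lies on $L_i$. This is an additional condition (g) or (p), so $h$ has finitely many jumps by Corollary 3.2.

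For $y\in Y$ outside $\underline x$ and $B_1,\dots,B_{s-1}$, we have
$$\Gamma^d(B_1,\dots,B_{s-1};\underline x\cup\{y\})=\sum_{\mathcal M}\ \sum_{C\in\mathcal M,\ y\in C}h(C)\sigma(C).\tag{5}$$

An *event* of $\mathcal M$ over $B_s$ is either a curve of $\mathcal M$ with a point $y_s$ of type (t), (d) or (c), or a two-component curve as in the conclusion of Proposition 3.4. Then
$$\Gamma^d(B_1,\dots,B_s;\underline x)=\sum_{\mathcal M}\ \sum_{\text{events }C}h(C)\sigma(C)\langle C,B_s\rangle.\tag{6}$$

Every reducible event is a limit. We use the gluing theorem in the following form ([MS, Chapter 10], [Sw]). Near an unobstructed one-nodal stable map without automorphisms, stable maps are parametrized by a gluing parameter $\lambda$ and a nearby nodal map. Away from the node they depend smoothly on the latter, with derivatives continuous in $\lambda$.

A reducible event is unobstructed, since its normal bundles have degree at least $-1$ and its branches are transverse. Its conditions are cut out transversally among nodal maps. The implicit function theorem thus gives exactly one curve of $\mathcal M$ for each small real $\lambda\ne0$. If the branches are conjugate, only one sign of $\lambda$ gives a non-empty real part.

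The neck is embedded, so $\sigma$ is continuous at the event. So is $h$. Indeed, the event meets the curves $G$ transversally, unless $G$ is the image of one of its components. In that case Proposition 3.1(2) gives $Z=0$ along this component, so no extra intersection appears.

### 4.2. Neighbourhood of walls

**Lemma 4.1.** *Let $C$ be a wall of a one-dimensional space $\mathcal M(d',\underline x',A)$ with $\#A<s$. Orient the adjacent edges away from $C$. On any immersed arc of $\mathbb RC$ outside $\underline x'\cup\bigcup_{i\in A}B_i$, the coorientations given by their velocities, weighted by $\sigma$, add up to zero.*

**Proof:** Apply (5) to the data $d'$, $\underline x'$ and $(B_i)_{i\in A}$. The only space of class $d'$ on the right is $\mathcal M$, with $h=1$. By induction, the left side does not depend on $y$.

Choose a point of the arc outside the images of the limits of all the spaces involved. The curves meeting a small disk around it form a compact set, which contains finitely many walls. Move the point and shrink the disk so that it meets no other wall, no curve where $h$ jumps, and only one branch of $C$.

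By Lemma 2.1, the curves away from $C$ give a constant contribution over this disk. Each edge adjacent to $C$ sweeps out once the half-disk towards which its velocity points. Comparing the two half-disks proves the lemma. $\square$

### 4.3. Neighbourhood of events

Let $\mathcal M$ be as in Lemma 4.1 and let $l\notin A$. Let $\Lambda$ be a line field on $B_l$ which is tangent to $L_l$ and equal to $T_i$ at each $x_i$. We assume it has finitely many singular points, all in $Y\setminus\underline x'$.

Orient an edge of $\mathcal M$, and let $C$ be a general curve on it. By Lemma 2.1, the velocity coorients each arc of $(\mathbb R\Sigma\cap u^{-1}(B_l))\setminus\underline z$. Along such an arc, the frame (tangent, velocity) orients $TR$. The angle from $\Lambda$ to the tangent line then defines a map to $\mathbb R/\pi\mathbb Z$, non-zero at the ends.

Let $\operatorname{ind}_\Lambda(C)$ be the algebraic number of its zeros, summed over the arcs. A quadratic tangency with a leaf of $\Lambda$ counts $+1$ exactly when $\mathbb RC$ lies on the side of the leaf towards which the velocity points. This integer changes sign with the orientation of the edge, so
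$$\zeta=\sigma\cdot\operatorname{ind}_\Lambda$$
is a $1$-chain on $\mathcal M$. Its *outflow* at a point is the sum of its coefficients on the adjacent edges, oriented away from that point.

**Proposition 4.2.** *The outflow of $\zeta$ is:*

*1) $2\iota\,\sigma(C)$ at a curve through a singular point of $\Lambda$ of index $\iota\in\frac12\mathbb Z$;*

*2) $-\sigma(C)\langle C,B_l\rangle$ at an event over $B_l$, provided that for types (c) and (n) the field $\Lambda$ is transverse to $\mathbb RC$, including its cuspidal tangent;*

*3) zero at every other point of $\mathcal M$.*

**Proof:** Part 3 follows from Lemma 4.1, arc by arc.

For part 1, the family foliates a neighbourhood of the singular point. Around it, $\Lambda$ turns by $2\pi\iota$, so the index jumps by $2\iota$.

For part 2, we treat the four types.

*Type (t).* Locally $B_l=\{b\ge0\}$ and the curves are $b=\lambda\pm a^2$. A tangency of sign $\pm1$ enters $B_l$ as $\lambda$ increases, while $\langle C,B_l\rangle=\mp1$.

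*Type (d).* The tangent at $x_i$ turns through $T_i$, because the velocity has a simple zero there. Each of the two adjacent arcs loses one unit. The outflow is $-2\sigma(C)$.

*Type (c).* In the model of Lemma 2.1, each nearby curve has one tangency with $\Lambda$. It counts $+1$ when the edge is oriented by increasing $\lambda$. The weights are $-\sigma(C)$ for $\lambda>0$ and $\sigma(C)$ for $\lambda<0$. The outflow is $-2\sigma(C)$.

*Type (n).* Suppose the branches are real. Since $\epsilon=0$ at the node, Proposition 3.1(2) shows that the neck avoids them. Its real part consists of two embedded arcs in opposite quadrants. They move monotonically and converge to the boundaries of the quadrants. So the velocity points into the quadrants when the edge is oriented away from $C$.

The two signs of $\lambda$ give the two pairs of quadrants. An arc has index $+1$ if the leaf through the node avoids its quadrant, and $0$ otherwise. The outflow is $2\sigma(C)$.

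If the branches are conjugate, the real part is a small embedded circle moving outwards. Its index is $-2$. $\square$

### 4.4. Neighbourhood of multiple curves

Return to a space $\mathcal M$ of §4.1, with a line field $\Lambda$ on $B_s$. Let $\mathcal K$ be the set of its limits with a given image $V$ and a given set $I$ of idle indices. It is open and closed in the set of all limits, by Proposition 3.3.

There are finitely many events, jumps of $h$ and curves through singular points of $\Lambda$. Hence $h\zeta$ is a cycle on a punctured neighbourhood of $\mathcal K$. Its outflow through the boundary of a small neighbourhood of $\mathcal K$ is therefore well defined.

**Proposition 4.3.** *If some $j\in A$ is idle, the outflow of $h\zeta$ at $\mathcal K$ is zero.*

**Proof:** We express the outflow as a count of curves through a point near $V$. We then evaluate this count with a line field on $B_j$ instead of $B_s$.

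Let $\mathcal S=\mathcal M(d',\underline x',A\setminus\{j\})$, which has dimension two. Let $\mathcal L$ be the set of its limits with image $V$, idle set $I$ and a ramification point over $B_j$. These limits are tight. The set $\mathcal L$ contains $\mathcal K$, since $y_j$ can only converge to a ramification point.

The set $\mathcal L$ is compact. Indeed, let $u$ be in its closure. A node of $u$ over $B_j$ joining distinct branches would persist in nearby elements of $\mathcal L$. A node over a single branch would give $\epsilon\ge\kappa+2$, whereas $\sum\epsilon=\sum\kappa+1$. So $u$ has no node over $B_j$ and is still ramified there. It is therefore tight, and Proposition 3.3(3) gives $u\in\mathcal L$.

Let $B^+$ be a small neighbourhood of $B_s$, bounded by a parallel curve $L^+$ at a rational distance. Take $L^+$ transverse to $V$ and disjoint from its singular points and from $\underline x'$. Since $j$ is idle, we can also choose a line field $\Lambda'$ on $B_j$ as in §4.3, transverse to the real branches of $V$ and with singular points outside $V$.

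By Proposition 3.3, $\mathcal L$ has an open neighbourhood $U$ in the space of real stable maps with the following properties.

- Every limit of $\mathcal S$ in $\overline U$ has image $V$ and idle set $I$.
- The curves of $\mathcal S\cap\overline U$ avoid $V\cap L^+$ and the singular points of $\Lambda$ and $\Lambda'$.
- These curves are immersed over $B^+$ and have no point of type (t) or (d) over $B_s$. The function $h$ is locally constant on them.
- The pairs $(C,z)$, with $C\in\overline U$ and $z$ a real point mapped to $L^+$, form a finite covering of $\overline U$.

The real part of such a curve comes close to $B_j$, so its part over $B^+$ is a union of segments. Lift $h\zeta$ to the covering by assigning to $(C,z)$ half the contribution of the segment ending at $z$. The lift is a cycle by Lemma 4.1, and it projects to $h\zeta$.

Let $N\subset L^+$ be a union of short intervals around the points of $V\cap L^+$, with ends in $Y$. Let $Q_N$ be the compact set of pairs $(C,z)$ such that $C\in\overline{\mathcal S}\cap\overline U$, the point $z$ maps to $N$, and the derivative of $C$ at some real point over $B_j$ lies in $\Lambda'$.

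As $N$ shrinks to $V\cap L^+$, the sets $Q_N$ shrink to a set lying over $\mathcal L$. Indeed, an element of $\overline{\mathcal S}\cap\overline U$ through a point of $V\cap L^+$ is a limit with image $V$, and it can be tangent to $\Lambda'$ only at a ramification point. Fix $N$ so small that $Q_N$ lies over $U$.

Every curve of $\mathcal M$ has its derivative in $\Lambda'$ at $y_j$. Hence $Q_N$ cuts out a compact neighbourhood of the lift of $\mathcal K$ in the lift of $\overline{\mathcal M}$. The outflow is therefore
$$\sum_{y\in\partial N}\ \sum_{\substack{(C,z),\ C\in\mathcal M\cap U\\ u(z)=y}}\sigma(C)\,g(C,z).\tag{7}$$
Here $g(C,z)$ is $\frac12h(C)$ times the $\Lambda$-index of the segment ending at $z$. This segment is cooriented out of $N$ at $z$, and its coorientation is reversed at each $z_i$. This definition does not involve the points $y_i$, $i\in A$.

Fix $y\in\partial N$ and consider the one-dimensional space
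$$\mathcal S_y=\mathcal M(d',\underline x'\cup\{y\},A\setminus\{j\}).$$
By the choice of $U$, the function $g$ is defined and locally constant on $\mathcal S_y\cap U$. The chain $g\,\sigma\operatorname{ind}_{\Lambda'}$ on this graph is supported in $Q_N$. Its support is compact, because no limit in $\overline U$ passes through $y\notin V$. So its outflows add up to zero.

The events of $\mathcal S_y\cap U$ over $B_j$ are exactly the terms of the inner sum in (7). At a cuspidal one, $\Lambda'$ is transverse to the curve, since the curve is close to a simply ramified cover of a branch transverse to $\Lambda'$. Proposition 4.2 thus identifies the sum of the outflows with the opposite of that inner sum. Hence (7) vanishes. $\square$

### 4.5. End of the proof

For all the spaces $\mathcal M$ of §4.1, consider the following finitely many curves: the events of types (c) and (n), the curves where $h$ jumps, and the images of the limits for which $s$ is idle. By genericity, or by the definition of idle, their real branches are transverse to $L_s$ and to the lines $T_i$ in $B_s$.

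Choose $\Lambda$ on $B_s$ transverse to all these branches. To do so, first define it near $L_s$, near $\underline x$, and near the cusps and intersection points. Extend it along the remaining arcs, which is possible because the lines transverse to a given line form an interval. Then extend it to $B_s$ with finitely many singular points $y\in Y$. By the Poincaré–Hopf formula, their indices satisfy $\sum\iota(y)=\chi(B_s)$.

The closure of $\mathcal M$ is compact, so the outflows of $h\zeta$ add up to zero. The index vanishes near the jumps of $h$. It also vanishes near the limits for which $s$ is idle, since these are immersed over $B_s$ by Proposition 3.3(1). The limits with an idle index in $A$ contribute zero, by Proposition 4.3. The remaining limits are the reducible events, by Proposition 3.4.

Summing over $\mathcal M$, and using Proposition 4.2, (5) and (6), we obtain
$$\Gamma^d(B_1,\dots,B_s;\underline x)=\sum_y2\iota(y)\,\Gamma^d(B_1,\dots,B_{s-1};\underline x\cup\{y\}).$$
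By induction, each count on the right equals $2^{s-1}\chi(B_1)\cdots\chi(B_{s-1})\chi^d_{r+s}$. This proves Theorem 1.1. $\square$

## 5. On cubics and overlapping surfaces

### 5.1. Proof of Proposition 1.3

Take six general real points $\underline x$ on a real cuspidal cubic. No non-reduced cubic passes through them, so multiple covers play no role.

For general $y\in\mathbb RP^2$, there is a unique cubic $C_y$ through $\underline x$ which is singular at $y$. Deforming the cusp in the two possible ways shows that the node of $C_y$ is isolated for an open set of points $y$, and has real branches for another.

Let $\tau(y)$ be the sum of $(-1)^{m(C)}$ over the real rational cubics through $\underline x$ and $y$ with a given general tangent at $y$. We compute it by Kharlamov's Euler characteristic argument (see [W4]). The cubics satisfying these incidence conditions form a pencil with nine real base points, two of them infinitely near. After blowing them up, the real part has Euler characteristic $-8$.

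The irreducible singular fibres contribute $-\tau(y)$. The fibre containing $C_y$ has two components. It contributes $-2$ if the branches at $y$ are real, and $0$ otherwise. Hence $\tau(y)=6$ or $8$ respectively. These solutions are regular, so for a fixed point of each kind the value persists when $J$ is close to the standard structure.

Let $B$ be a surface containing $y$ in its interior, and let $D_y$ be a small round disk centered at $y$. As $D_y$ shrinks, the curves counted by $\Gamma(D_y,B)$ converge to the curves counted by $\Gamma(B;\underline x\cup\{y\})$, except those of type (d) at $y$. By Lemma 2.1, each of these is the limit of exactly two curves, both tangent to $D_y$ from the outside. Since $\chi^3_8=8$, Theorem 1.1 gives
$$\Gamma(D_y,B)=2\big(16\chi(B)-2\tau(y)\big).$$

If $B$ is a disk, this equals $8$ or $0$, which proves 1).

If $B_2$ is a disk disjoint from $D_y$, then $\Gamma(D_y,B_2)=32$ by Theorem 1.1. The only term of $\Gamma_{sym}(D_y,B_2)$ which depends on $y$ is then $-\frac12\Gamma(D_y,R)=2\tau(y)-16$. This proves 2). $\square$

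### 5.2. Final remarks

1) Let $B_1,\dots,B_5\subset\mathbb RP^2$ be disjoint surfaces. The count $\Gamma^B$ of conics in [W3] differs from ours by the signed number of line pairs tangent to four of the five boundaries. Theorem 1.1 in degrees one and two gives
$$\Gamma^B=32\prod_i\chi(B_i)+48\sum_i\prod_{j\ne i}\chi(B_j).$$
For disks, this is the value $272$ found there.

2) Proposition 1.3 concerns the weights defined above. It does not exclude an invariant for overlapping surfaces involving further kinds of curves, and we do not construct one.
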